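\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\def\C{\mathbb C}
\def\Om{\Omega}
\def\om{\omega}
\def\ep{\varepsilon}
\def\p{\partial}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optimal boundary weights and a logarithmic Harnack inequality for the complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $2\le m<n$ and let $\delta$ be the distance to the boundary of a smooth $(m-1)$-pseudoconvex domain in $\C^n$. We find all pairs $(q,a)$, endpoints included, for which solutions of the complex $m$-Hessian equation with density $f$ obey an $L^\infty$ estimate in terms of $\|\delta^af\|_{L^q}$. Existence and stability of continuous solutions follow in the same range. The case $a=0$ is the theorem of Dinew and Ko\l odziej. The main tool is an interior estimate which needs no boundary condition: a Harnack inequality with a logarithmic factor, which is optimal.
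\end{abstract}

\section*{Introduction}

\textit{Hessian equations.} Write $\sigma_k(A)$ for the $k$-th elementary symmetric function of the eigenvalues of a Hermitian matrix $A$. We study the equation
\begin{equation}\label{eq}
H(u):=\sigma_m(u_{z_j\bar z_k})=f\ge 0
\end{equation}
for $m$-subharmonic ($m$-sh) functions in a domain of $\C^n$. For continuous $u$ the left hand side is the measure $\binom nm(dd^cu)^m\wedge\beta^{n-m}$, where $dd^c=i\p\bar\p$ and $\beta=dd^c|z|^2$. Throughout the paper $2\le m<n$. A smoothly bounded domain $\Om\Subset\C^n$ is $(m-1)$-pseudoconvex if $\sigma_1,\dots,\sigma_{m-1}$ are strictly positive on its Levi form. We put $\delta=\operatorname{dist}(\cdot,\p\Om)$.

\bigskip
\textit{Background.} Li \cite{Li} solved the Dirichlet problem in such domains for smooth positive data, and B\l ocki \cite{Bl} introduced weak solutions. Building on Ko\l odziej's theorem for the Monge--Amp\`ere equation \cite{K}, Dinew and Ko\l odziej \cite{DK} proved that solutions with zero boundary values satisfy
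\begin{equation}\label{dk}
\sup_\Om|u|\le C\|f\|_{L^q(\Om)}^{1/m},\qquad q>n/m,
\end{equation}
and deduced existence and stability for $f\in L^q$. Later work gave versions on Hermitian manifolds \cite{KN}, a PDE proof \cite{GPT}, and Orlicz refinements near $L^{n/m}$ \cite{AC}. H\"older continuity was studied in \cite{N,Ch}, and under a subsolution hypothesis in \cite{BZ}. Recently Pang, Sun, Wang and Zhou \cite{PSWZ} proved B\l ocki's integrability conjecture and extended the $L^\infty$ estimate to big classes.

The exponent $n/m$ is forced by singularities of $f$ inside the domain. Near the boundary the Dirichlet condition should permit much larger densities, but to our knowledge the optimal integral condition there has not been determined. There is also a gap in the interior theory. For the real Hessian equation, a negative solution is bounded on a smaller ball by its value at one point and a potential of $f$ \cite{La}. This fails for \eqref{eq}, as truncations of $\log|z_1|$ show.

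\bigskip
\textit{New results.} Set
$$
q_*=\frac{n-1}{m-1},\qquad a_*(q)=\min\Big\{2m-\frac{2n}q,\ m+1-\frac{n+1}q\Big\}.
$$
Then $q_*>n/m$, and the first entry gives the minimum exactly when $q\le q_*$. Our main result (Theorems \ref{main} and \ref{sharp}) is that the estimate
\begin{equation}\label{west}
\sup_\Om|u|\le C\|\delta^af\|_{L^q(\Om)}^{1/m}
\end{equation}
holds for solutions with zero boundary values \emph{if and only if}
\begin{equation}\label{range}
q>n/m\quad\text{and}\quad a\le a_*(q),\quad\text{with } a<a_*(q)\text{ when } q\in\{q_*,\infty\}.
\end{equation}
Since $a_*(q)>0$, this strengthens \eqref{dk} for every $q>n/m$. It gives continuous solutions for many densities of infinite mass, for example for all $f\le\delta^{-b}$ with $b<m+1$.

The hardest case is $a=a_*(q)$ with $q<q_*$. It requires a version of \eqref{dk} whose constant depends on the width of the domain in one complex direction, and not on the diameter (Corollary \ref{width}). We obtain that from an interior estimate (Theorem \ref{harnack}): a solution $u\le0$ in the unit ball, with modulus of continuity $\om_u$, satisfies
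$$
\sup_{B_{1/2}}|u|\le C\Big(\log\frac1d\,\inf_{B_{1/2}}|u|+\om_u(d)+\|f\|_{L^q}^{1/m}\Big),\qquad 0<d\le\tfrac12 .
$$
Its proof is a two-point maximum principle in the manner of Ishii and Lions \cite{IL}. The algebraic input, Lemma \ref{alg}, adapts an idea from \cite[Proposition 3.2]{PSWZ}, where one coordinate is doubled and G\aa rding's inequality is used in $\C^{n+1}$. The auxiliary Monge--Amp\`ere equation in Section 3 follows \cite{DK}. The boundary barriers in Section 4 are of the kind used by Catlin \cite{Ca}.

\section{Preliminaries}

We write $B_r=B(0,r)$, $z=(z_1,z')$ and $s=(n-m)/m$. The constants $C,c>0$ depend only on $n,m$, the exponents involved and, in Section 4, on $\Om$.

\bigskip
\textit{Linear algebra.} Let $\Gamma$ be the closed convex cone of Hermitian forms with $\sigma_1,\dots,\sigma_m\ge0$. We write $A\succeq B$ if $A-B\in\Gamma$, and $A[\xi]$ for the value of $A$ on a vector $\xi$.

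For $B\in\Gamma$ the functional $L_B(A)=\frac d{dt}\sigma_m(B+tA)|_{t=0}$ is nonnegative on $\Gamma$ by G\aa rding's inequality \cite{Ga}. In particular there are vectors $\xi_1,\dots,\xi_n$ with $L_B(A)=\sum_jA[\xi_j]$. Euler's identity and Maclaurin's inequality give
\begin{equation}\label{euler}
L_B(B)=m\sigma_m(B),\qquad \sum_j|\xi_j|^2=(n-m+1)\sigma_{m-1}(B)\ge m\,\sigma_m(B)^{1-1/m}.
\end{equation}

\begin{lemma}\label{alg}
Let $B$ and $\xi_j$ be as above, let $e$ be a unit vector and let $0\le t\le1$. Put $T\xi=\xi-(1-t)\langle\xi,e\rangle e$. Then for all $A\in\Gamma$
$$
\sum_jA[T\xi_j]+(1-t^2)\,\sigma_{m-1}(B)\,A[e]\ge0 .
$$
\end{lemma}

\begin{proof}
The map $J\xi=(T\xi,\sqrt{1-t^2}\,\langle\xi,e\rangle)$ is an isometric embedding of $\C^n$ in $\C^{n+1}$. Hence $JAJ^*$ has the eigenvalues of $A$ together with $0$. So $JAJ^*$ and $B\oplus0$ both lie in the cone $\Gamma$ of $\C^{n+1}$, and $L_{B\oplus0}(JAJ^*)\ge0$.

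The functional $L_{B\oplus0}$ is $L_B$ on the upper left block plus $\sigma_{m-1}(B)$ times the last diagonal entry. For $JAJ^*$ these blocks are $TAT$ and $(1-t^2)A[e]$.
\end{proof}

We shall often use the function
$$
\psi(z)=-(1+|z|^2)^{-s}.
$$
The eigenvalues of its complex Hessian are a positive multiple of $(1,\dots,1,\lambda)$ with $\lambda>-s$, so the Hessian lies in the interior of $\Gamma$. Thus $\psi$ is $m$-sh on $\C^n$, and $dd^c\psi\succeq c\beta$ on $B_8$.

\bigskip
\textit{Weak solutions.} We use the following facts from \cite{Bl,DK}. For continuous $m$-sh functions we have $H(u+v)\ge H(u)+H(v)$, and $H$ is continuous under uniform limits. If $u\ge v$ on the boundary of a bounded open set, then
$$\int_{\{u<v\}}H(v)\le\int_{\{u<v\}}H(u).$$
If in addition $H(u)\le H(v)$ on $\{u<v\}$, then $u\ge v$. We call these two statements the comparison principle.

Let $D$ be smoothly bounded and $(m-1)$-pseudoconvex, and let $0\le f\in L^q(D)$ with $n/m<q<\infty$. By \cite[Theorems 2.8, 2.10]{DK}, equation \eqref{eq} has a continuous solution for any continuous boundary data, and \eqref{dk} holds. For smooth data with $f>0$ the solution is smooth on $\bar D$ \cite{Li}.

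We denote by $U_D(f)\ge0$ \emph{minus} the solution with zero boundary values. By comparison and \eqref{dk}, $U_D(f)$ is increasing in $D$ and in $f$. It is also homogeneous of degree $1/m$ in $f$, continuous from $L^q$ to $L^\infty$, and countably subadditive in $f$.

\begin{lemma}[cf. \cite{N,Ch}]\label{holder}
There is $\alpha\in(0,1]$ such that, if $f$ is supported in $\bar B_{1/2}$ and $\|f\|_q\le1$, then $u=-U_{B_1}(f)$ satisfies $|u(x)-u(y)|\le C|x-y|^\alpha$.
\end{lemma}

\begin{proof}
By \eqref{dk} and comparison, $u\ge C(|z|^2-1)$. Hence $\int\Delta u\le C$ and $\int|\nabla u|^2\le C$. For a vector $y$, the function $v=u(\cdot+y)-2C|y|$ is at most $u$ on the boundary of $B_1\cap(B_1-y)$. It is bounded, and $\|(v-u)_+\|_2\le C'|y|$. By \cite[Theorem 2.5]{DK}, $\sup(v-u)$ is at most a constant times a positive power of $\|(v-u)_+\|_{q/(q-1)}$. This gives the claim.
\end{proof}

The next lemma patches local solutions together. If $Q_i$ is a positive definite Hermitian form in $z-c_i$, we write $E_i=\{Q_i<1\}$ and $E_i^*=\{Q_i<4\}$.

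\begin{lemma}\label{glue}
Consider finitely many ellipsoids $E_i^*\Subset D$, densities $f_i$ and numbers $\ep_i>0$ with $U_{E_i^*}(f_i)\le\ep_i$. Let $b$ be a smooth function on $D$ with
$$dd^cb\succeq\sum_i\ep_i\mathbf 1_{E_i^*}dd^cQ_i .$$
Then there is a continuous $m$-sh function $w$ on $D$ such that $b\le w\le b+2\sum_i\ep_i\mathbf 1_{E_i^*}$ and $H(w)\ge f_i$ on $E_i$ for each $i$.
\end{lemma}

\begin{proof}
Let $\varphi_i=\max\{\ep_i(2-Q_i)-U_{E_i^*}(f_i),\,0\}$. It vanishes where $Q_i\ge2$, and we extend it by zero. The function $\varphi_i+\ep_iQ_i$ is $m$-sh on $E_i^*$, and on $E_i$ it equals $2\ep_i-U_{E_i^*}(f_i)$.

Put $w=b+\sum\varphi_i$. Near a point $x$, summing only over those $i$ with $x\in E_i^*$, we have
$$w=\Big(b-\sum\ep_iQ_i\Big)+\sum(\varphi_i+\ep_iQ_i).$$
All the terms on the right are $m$-sh near $x$, and the claim follows.
\end{proof}

\section{Interior $L^\infty$ estimates}

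For a function $u$ on a ball let $\om_u(d)=\sup\{|u(x)-u(y)|:|x-y|\le d\}$. Put $\kappa=1/(13\sqrt n)$.

\begin{prop}\label{twopoint}
Let $u\le0$ be continuous on $\bar B_2$ and $m$-sh, with $H(u)=0$. Put $V=-u$ and $M=\sup V$. If $0<d\le\kappa/2$ and $|y|=\kappa/2$, then
$$
\big(V(0)-\om_u(d)\big)_+^2\le C\,M\,V(y)\log\frac1d .
$$
\end{prop}

\begin{proof}
We approximate $u$ uniformly by smooth negative solutions of $H=\ep$, with $\ep\to0$. So assume that $u<0$ is smooth and $H(u)=\ep>0$, and put
$$
W(x)=V(x)-\om_u(d)-\ep^{1/m}(1-|x|^2).
$$
It is enough to prove the inequality with $W(0)_+^2$ on the left. By \eqref{euler},
\begin{equation}\label{sub}
L_B(dd^cW)\ge0\quad\text{at each point, where } B=dd^cu \text{ at that point.}
\end{equation}

Let $G(\tau)=\tau-1+e^{-\tau}$. For $\tau>0$ we have
$$0<G\le\tau,\qquad 0<G'\le1,\qquad G'^2\le2G,\qquad G''=e^{-\tau}.$$
On the compact set $\mathcal R=\{(x,y):d\le|x-y|\le\kappa(1-|x|^2)\}$ define
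$$
\ell(x)=\log\big(\kappa(1-|x|^2)\big),\qquad\tau=\ell(x)-\log|y-x|,\qquad
\Phi=\frac{W_+(x)^2\,G(\tau)}{V(y)} .
$$
Where $\tau=0$ we have $\Phi=0$. Where $|x-y|=d$ we have $W(x)\le V(y)$, so $\Phi\le M\log(1/d)$. We shall show that $\Phi$ has no positive maximum in the interior of $\mathcal R$. The proposition then follows by evaluating $\Phi$ at $(0,y)$, where $\tau=\log2$.

Suppose that $(x,y)$ is such a maximum. Write $y-x=re$ with $r>0$ and $|e|=1$. Let $F=\log\Phi$ and $P=G'/G$. For a vector $X=(\xi,\eta)$ we denote the $(1,0)$-derivative by $\p F(X)$ and the Levi form by $F[X]$. Put
$$\mu=\p\tau(\xi,0),\qquad \gamma=\p\tau(\xi,\eta).$$
The first order conditions are $2\,\p W(\xi)/W=-P\mu$ and $\p V(\eta)/V=P(\gamma-\mu)$. Substituting them into the Levi form gives
\begin{equation}\label{levi}
0\ge F[X]=\frac{2W[\xi]}{W(x)}+\frac{u[\eta]}{V(y)}+P\,\tau[X]+\frac{G''}G|\gamma|^2+P^2\Big(\frac{|\mu|^2}2-2\re(\bar\mu\gamma)\Big).
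\end{equation}
Here $W[\xi]$ is taken at $x$ and $u[\eta]$ at $y$.

Take $B=dd^cu(x)$ and $t=7/8$ in Lemma \ref{alg}, and write $\sigma=\sigma_{m-1}(B)>0$. We add up \eqref{levi} over the vectors
$$
X_j=(\xi_j,T\xi_j),\quad j=1,\dots,n,\qquad X_0=\big(0,\sqrt{(1-t^2)\sigma}\,e\big).
$$
The first terms have nonnegative sum by \eqref{sub}, and the second terms have nonnegative sum by Lemma \ref{alg}. For each of these vectors $\eta-\xi\in\C e$. Since $\log|\cdot|$ is harmonic along $\C e$, we get $\tau[X]=\ell[\xi]$.

For $X_0$ we have $\mu=0$ and $|\gamma|^2=(1-t^2)\sigma/(4r^2)$. For $X_j$ with $j\ge1$,
$$
\mu=\p\ell(\xi_j)+\frac{\langle\xi_j,e\rangle}{2r},\qquad\gamma=(1-t)\mu+t\,\p\ell(\xi_j),
$$
and therefore
$$
\frac{|\mu|^2}2-2\re(\bar\mu\gamma)\ge\frac{|\mu|^2}4-2|\mu|\,|\p\ell(\xi_j)|\ge-4|\p\ell(\xi_j)|^2 .
$$
Both $|\p\ell(\xi)|^2$ and $|\ell[\xi]|$ are at most
$$|\xi|^2(1-|x|^2)^{-2}=|\xi|^2\kappa^2e^{-2\tau}r^{-2}.$$
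Moreover $4P^2+P\le9/G$ and $\sum|\xi_j|^2\le n\sigma$. Altogether
$$
0\ge\frac{\sigma}{Gr^2}\Big(\frac{15}{256}\,e^{-\tau}-9n\kappa^2e^{-2\tau}\Big).
$$
The right hand side is positive, because $9n\kappa^2=9/169<15/256$. This contradiction ends the proof.
\end{proof}

\begin{theorem}\label{harnack}
Let $u\le0$ be continuous on $\bar B_1$ and $m$-sh, with $H(u)=f\in L^q(B_1)$, $q>n/m$. Then for $0<d\le1/2$
$$
\sup_{B_{1/2}}|u|\le C\Big(\log\frac1d\,\inf_{B_{1/2}}|u|+\om_u(d)+\|f\|_q^{1/m}\Big).
$$
\end{theorem}

\begin{proof}
First let $f=0$. Put $V=-u$, $M(t)=\sup_{B_t}V$ and $I=\log(1/d)\int_{B_{3/4}}V$. Let $1/2\le t<t'\le3/4$ and $x\in B_t$. Rescale $B(x,t'-t)$ to $B_2$ and apply Proposition \ref{twopoint} with $\kappa d$ in place of $d$. Since $V$ is superharmonic, its minimum on a sphere is at most its mean over the enclosed ball. Hence
$$
M(t)\le\om_u(d)+C\Big(\frac{M(t')\,I}{(t'-t)^{2n}}\Big)^{1/2}\le\frac12M(t')+\om_u(d)+\frac{CI}{(t'-t)^{2n}} .
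$$
Iterate this along radii $t_i\uparrow3/4$ with $t_0=1/2$ and $t_{i+1}-t_i=c\lambda^i$, where $1/2<\lambda^{2n}<1$. The result is $M(1/2)\le C(\om_u(d)+I)$. Finally, $\int_{B_{3/4}}V\le C\inf_{B_{1/2}}V$ for nonnegative superharmonic functions on $B_1$.

In general let $v$ solve $H(v)=0$ with the boundary values of $u$. Then $v-U_{B_1}(f)\le u\le v\le0$. So $|v|\le|u|$, and by \eqref{dk} we have $|u-v|\le C\|f\|_q^{1/m}$ and $\om_v\le\om_u+C\|f\|_q^{1/m}$. It remains to apply the first case to $v$.
\end{proof}

\begin{remark}
The logarithm is optimal. For $u=\max\{\log|z_1|,\log d\}$ we have $H(u)=0$, $\om_u(d)\le\log2$, $\inf_{B_{1/2}}|u|=\log 2$ and $\sup_{B_{1/2}}|u|=\log(1/d)$. We do not know whether the term $\om_u(d)$ can be dropped if the supremum is replaced by an exponential Orlicz norm.
\end{remark}

The following consequence shows that a thinly spread density has a small solution.

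\begin{corollary}\label{sparse}
Let $R\ge8r\ge8$. Let $f$ be supported in $\bar B_{R/2}$, with $\|f\|_q\le1$ and $n/m<q<\infty$. Then
$$
U_{B_R}(f)\le C\Big(\frac1R+\sup_x\big(r^{2m-2n/q}\|f\|_{L^q(B(x,r))}\big)^{1/m}+\frac{\log R}{r^{2s}}\,\|f\|_1^{1/m}\Big).
$$
\end{corollary}

\begin{proof}
By comparison, $u=-U_{B_R}(f)$ attains its minimum at a point $x_0\in\bar B_{R/2}$. Let $t=\inf_{B(x_0,r/2)}|u|$. If $t>0$, the set $\{u<t\psi((z-x_0)/r)\}$ contains $B(x_0,r/2)\setminus\{x_0\}$. The comparison principle then gives $ct^mr^{2n-2m}\le\|f\|_1$, that is,
$$t\le Cr^{-2s}\|f\|_1^{1/m}.$$
Lemma \ref{holder}, rescaled, gives $\om_u(rd)\le CR^2d^\alpha$. Now apply Theorem \ref{harnack} in $B(x_0,r)$ with $d=R^{-3/\alpha}$.
\end{proof}

\section{$L^\infty$ estimates in thin domains}

For $R\ge1$ let $D_R=\{|z_1|^2+R^{-2}|z'|^2<1\}$.

\begin{prop}\label{large}
If $q_*<q<\infty$, then $U_{D_R}(f)\le C\big(R^{2(m-1)-2(n-1)/q}\|f\|_q\big)^{1/m}$.
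\end{prop}

\begin{proof}
We may assume that $f$ is smooth and positive on $\bar D_R$ and that the bracket equals $1$. In the coordinates $\zeta=(z_1,z'/R)$ the domain is the unit ball, and $F=(R^{2(m-1)}f)^{q_*}$ has norm $1$ in $L^{q/q_*}(d\zeta)$. Let $\varphi$ be the smooth plurisubharmonic solution of $\det(\varphi_{\zeta_j\bar\zeta_k})=F$ with zero boundary values \cite{CKNS}. Since $q/q_*>1$, Ko\l odziej's estimate \cite{K} gives $|\varphi|\le C$.

Let $A$ be the complex Hessian of $v=\varphi+|\zeta|^2-1$ with respect to $\zeta$. Then $A_{11}\ge1$ and $\det A\ge F$. Now $H(v)$ is the sum of the principal $m\times m$ minors of the Hessian with respect to $z$, and all these minors are positive. We keep only those containing the index $1$. With $A^\sharp$ the Schur complement of $A_{11}$, Maclaurin's inequality gives
$$
R^{2(m-1)}H(v)\ge A_{11}\,\sigma_{m-1}(A^\sharp)\ge A_{11}\Big(\frac{\det A}{A_{11}}\Big)^{1/q_*}\ge F^{1/q_*}.
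$$
Thus $H(v)\ge f$, and so $U_{D_R}(f)\le-v\le C$.
\end{proof}

\begin{theorem}\label{small}
If $n/m<q<q_*$, then $U_{D_R}(f)\le C\|f\|_q^{1/m}$ with $C$ independent of $R$.
\end{theorem}

\begin{proof}
Assume $\|f\|_q=1$ and extend $f$ by zero. Tile $\C^{n-1}$ by unit cubes, and call the product of the unit disc with such a cube a cell. For $k\ge1$ let $f_k$ be the part of $f$ on the cells where its $L^q$ norm lies in $(2^{-k},2^{1-k}]$. Let $Z$ be the set of centres of these cells. Then $\#Z\le N:=2^{kq}$. By subadditivity it suffices to show that $U_{D_R}(f_k)$ decays geometrically in $k$, uniformly in $R$.

For $T\ge n$ and $c\in Z$ put
$$Q_{c,T}=\tfrac1{16}\big(|z_1|^2+T^{-2}|z'-c'|^2\big).$$
The ellipsoid $E=\{Q_{c,T}<1\}$ contains every cell whose centre is within $2T$ of $c$. The ellipsoid $E^*=\{Q_{c,T}<4\}$ is a translate of $8D_T$ and lies in $B(c,8T)$.

\medskip
\emph{Step 1.} We claim that there is $\theta=\theta(n,m,q)>0$ such that, for every $A>0$,
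\begin{equation}\label{cluster}
U_{E^*}(f_k)\le C_A2^{-\theta k}\qquad\text{whenever } n\le T\le N^A .
\end{equation}
Put $r=2^{k/(4m)}$ and define $\lambda<1$ by $\lambda^{(1-q)/m}=r^s$. Split $f_k\mathbf 1_{E^*}=g+g'$, where $g$ is the part on which $f_k\le\lambda$.

For $p>q_*$ we have $\|g\|_p\le\lambda^{1-q/p}\le\lambda^{1-q/q_*}$. Choose $p$, depending on $A$ but not on $k$, so close to $q_*$ that
$$T^{2(m-1)-2(n-1)/p}\le\lambda^{-(1-q/q_*)/2}.$$
Then Proposition \ref{large} gives $U_{E^*}(g)\le C_A\lambda^{(1-q/q_*)/(2m)}$.

For the other part we have $\|g'\|_1\le\lambda^{1-q}$ and $\|g'\|_{L^q(B(x,r))}\le Cr^{2n/q}2^{-k}$ for all $x$. Corollary \ref{sparse}, applied in the ball $B(c,2^{k+4}T)$, gives
$$
U_{E^*}(g')\le C_A\big(2^{-k}+r^22^{-k/m}+kr^{-s}\big).
$$
Both bounds decay geometrically in $k$, at rates which do not depend on $A$. This proves \eqref{cluster}.

\medskip
\emph{Step 2.} Fix an integer $J\ge2q/\theta$. Put $\Lambda=1+20N^{1/(2s)}$ and $T_j=n\Lambda^j$. Then $T_J\le N^A$ for some $A=A(n,m,q)$.

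For $x\in Z$ let $\nu_j(x)=\#(Z\cap B(x,T_j))$, so that $1\le\nu_j(x)\le N$. There is an index $0\le j<J$ with
$$\nu_{j+1}(x)\le N^{1/J}\nu_j(x).$$
Let $Z_j$ be the set of those $x$ for which $j$ is the least such index.

Fix $j$ and write $T=T_j$. Let $\{c_i\}$ be a maximal subset of $Z_j$ with mutual distances at least $2T$. The ellipsoids $E_i=\{Q_{c_i,T}<1\}$ cover the cells with centres in $Z_j$.

A ball of radius $T'=10N^{1/(2s)}T$ contains at most $N^{1/J}$ of the points $c_i$. Indeed, among the points it contains choose $c$ with the least value of $\nu_j$. The balls $B(c_i,T)$ around these points are disjoint and lie in $B(c,2T'+T)=B(c,T_{j+1})$. So their number is at most $\nu_{j+1}(c)/\nu_j(c)\le N^{1/J}$.

It follows that no point lies in more than $N^{1/J}$ of the sets $E_i^*$, and that
$$
\sum_i\Big|\psi\Big(\frac{z-c_i}T\Big)\Big|\le N^{1/J}+N\Big(\frac T{T'}\Big)^{2s}\le2N^{1/J}.
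$$
Apply Lemma \ref{glue} in $\C^n$, with the density $f_k$ on each $E_i^*$, with $\ep_i=\ep=C_A2^{-\theta k}$, and with
$$
b=C\ep\Big(N^{1/J}|z_1|^2+\sum_i\psi\Big(\frac{z-c_i}T\Big)\Big).
$$
We get an $m$-sh function $w$ with $H(w)\ge f_k$ on the cells with centres in $Z_j$. On $\{|z_1|\le1\}$ it satisfies $|w|\le C\ep N^{1/J}\le C2^{-\theta k/2}$.

By comparison, the part of $f_k$ on these cells contributes at most $C2^{-\theta k/2}$ to $U_{D_R}(f_k)$. Summing over $j<J$ and then over $k$ finishes the proof.
\end{proof}

\begin{corollary}\label{width}
Let $n/m<q<q_*$ and let $D$ be a bounded open subset of $\{|z_1|<l\}$. If $u,v\in C(\bar D)$ are $m$-sh with $H(u)=f$ and $H(v)=g$, then
$$
\sup_D(v-u)\le\sup_{\p D}(v-u)+C(n,m,q)\,l^{\,2-2n/(mq)}\|(f-g)_+\|_q^{1/m}.
$$
\end{corollary}

\begin{proof}
For large $R$ we have $D\subset2lD_R$. Compare $u$ with $v-U_{2lD_R}((f-g)_+\mathbf 1_D)$ and rescale Theorem \ref{small}.
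\end{proof}

\section{Weighted $L^\infty$ estimates and existence of weak solutions}

Let $\Om$ be smoothly bounded and $(m-1)$-pseudoconvex. Let $\rho$ be a large multiple of $-U_\Om(1)$. By \cite{Li} and Hopf's lemma, $\rho$ is smooth on $\bar\Om$, $dd^c\rho\succeq\beta$, and $|\rho|$ is comparable to $\delta$. For small $h>0$ put
$$
\Om_h=\{h\le|\rho|<2h\},\qquad\beta_h=h^{-1}\beta+h^{-2}\,i\p\rho\wedge\bar\p\rho .
$$

Given $c\in\Om_h$, we use unitary coordinates centred at $c$ in which $\p\rho(c)$ is a positive multiple of $dz_1$. We set
$$
Q_c=\eta^{-2}\big(h^{-2}|z_1|^2+h^{-1}|z'|^2\big).
$$
Here $\eta\in(0,1/2)$ is fixed so small that $h/2\le|\rho|\le3h$ on $E_c^*=\{Q_c<4\}$, which is then relatively compact in $\Om$.

On $B(c,C\sqrt h)$ we have $|\p\rho-\p\rho(c)|\le C\sqrt h$, so $dd^cQ_c$ is comparable to $\beta_h$ there. Hence ellipsoids which meet have comparable forms. The usual packing argument then covers $\Om_h$ by finitely many $E_i=\{Q_{c_i}<1\}$ such that the overlap of the $E_i^*$ is bounded independently of $h$.

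Each $E_c^*$ is congruent to $2\eta hD_R$ with $R=h^{-1/2}$. For $n/m<q<\infty$, $q\ne q_*$, Proposition \ref{large} and Theorem \ref{small} therefore give, after rescaling,
\begin{equation}\label{box}
U_{E_c^*}(f)\le C\big(h^{a_*(q)}\|f\|_q\big)^{1/m}.
\end{equation}

\begin{prop}\label{layer}
Let $n/m<q<\infty$, $q\ne q_*$. There is $\gamma>0$ such that, if $f$ vanishes outside $\Om_h$, then
$$
U_\Om(f)\le C\big(h^{a_*(q)}\|f\|_q\big)^{1/m}\min\Big\{\frac{|\rho|}h,\Big(\frac h{|\rho|}\Big)^\gamma\Big\}.
$$
\end{prop}

\begin{proof}
Normalize $h^{a_*(q)}\|f\|_q=1$. Write $f=\sum f_i$, where the $f_i$ live on disjoint subsets of the $E_i$. Put $t_i=(h^{a_*(q)}\|f_i\|_q)^{1/m}$, so that $\sum t_i^{mq}=1$.

Let $I$ be a set of indices with $t_i\le t$ for $i\in I$. We have $dd^ce^{\rho/h}\succeq e^{\rho/h}\beta_h$. By \eqref{box} and the bounded overlap, Lemma \ref{glue} applies with $b=Ct(e^{\rho/h}-1)$. The resulting function $w\ge b$ vanishes on $\p\Om$, so comparison gives
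\begin{equation}\label{many}
U_\Om\Big(\sum_{i\in I}f_i\Big)\le Ct\min\{1,|\rho|/h\}.
\end{equation}

Next consider a single term $V=U_\Om(f_i)$, in the coordinates centred at $c_i$. By \eqref{many}, $V\le Ct_i$. Also $H(-V)=0$ outside $\bar E_i$, and on $\bar E_i$ we have $|z_1|\le h$ and $|z|^2\le h$. Comparison with a multiple of $\psi(z/\sqrt h)$ gives, for every $T\ge h$,
\begin{equation}\label{far}
V\le Ct_i(h/T)^s\qquad\text{where }|z|^2\ge T .
\end{equation}

Taylor's formula gives $-\re z_1\ge c|\rho|-K(h+|z|^2)$ on $\bar\Om$, for some constant $K>0$. Hence on $\Om\cap\{|z|^2<T\}$ we have $\re(3KT-z_1)\ge KT+c|\rho|$. On this set the pluriharmonic function
$$P=\re\frac{T}{3KT-z_1}$$
satisfies $0<P\le CT/|\rho|$, and $P\ge c$ on $\bar E_i$. Comparison on this set, with \eqref{far} on its boundary, yields $V\le Ct_i(P+(h/T)^s)$. Thus
$$V\le Ct_i\big(T/|\rho|+(h/T)^s\big)\quad\text{on all of }\Om.$$
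At a point where $|\rho|\ge h$ we choose $T=\sqrt{h|\rho|}$ and obtain
\begin{equation}\label{one}
U_\Om(f_i)\le Ct_i(h/|\rho|)^{\gamma_0},\qquad\gamma_0=\tfrac12\min\{1,s\}.
\end{equation}

For $t=1,\frac12,\frac14,\dots$ let $I_t=\{i:t/2<t_i\le t\}$. This set has at most $(2/t)^{mq}$ elements. Where $|\rho|\ge h$, estimates \eqref{many} and \eqref{one} give
$$
U_\Om\Big(\sum_{i\in I_t}f_i\Big)\le C\min\Big\{t,\ t^{1-mq}\Big(\frac h{|\rho|}\Big)^{\gamma_0}\Big\}\le Ct^{1/2}\Big(\frac h{|\rho|}\Big)^{\gamma_0/(2mq)} .
$$
Summing over $t$ proves the claim in this region, with $\gamma=\gamma_0/(2mq)$. Where $|\rho|\le h$ we use \eqref{many} with $t=1$.
\end{proof}

\begin{theorem}\label{main}
Let $(q,a)$ satisfy \eqref{range}. For every $f\ge0$ with $\delta^af\in L^q(\Om)$ and every $\varphi\in C(\p\Om)$ there is a unique $m$-sh function $u\in C(\bar\Om)$ with $H(u)=f$ and $u=\varphi$ on $\p\Om$. If $v\in C(\bar\Om)$ is $m$-sh and $H(v)=g$, then
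\begin{equation}\label{stab}
\sup_\Om(v-u)\le\sup_{\p\Om}(v-u)+C\|\delta^a(f-g)_+\|_q^{1/m}.
\end{equation}
In particular \eqref{west} holds.
\end{theorem}

\begin{proof}
If $q\in\{q_*,\infty\}$, we lower $q$ slightly while keeping $a\le a_*(q)$, and use H\"older's inequality. So assume that $q\ne q_*,\infty$. Since $\delta$ is bounded, we may also assume that $a=a_*(q)$.

Suppose first that $f$ has compact support. Decompose it into its parts on the layers $\Om_h$, $h=2^{-k}\le h_0$, and a part supported in a fixed compact subset of $\Om$. The last part is handled by \eqref{dk}. On each layer $h^a\|f\|_{L^q(\Om_h)}\le C\|\delta^af\|_q$, and
$$
\sum_{h=2^{-k}}\min\{|\rho|/h,\ (h/|\rho|)^\gamma\}\le C .
$$
Hence Proposition \ref{layer} and subadditivity give $U_\Om(f)\le C\|\delta^af\|_q^{1/m}$.

For general $f$ let $u_j$ be the solution with density $f_j=f\mathbf 1_{\{\delta>1/j\}}$ and boundary values $\varphi$. By comparison,
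$$|u_j-u_k|\le U_\Om(|f_j-f_k|)\le C\|\delta^a(f_j-f_k)\|_q^{1/m}\longrightarrow0 .$$
The uniform limit of the $u_j$ solves the problem, and for $\varphi=0$ it satisfies \eqref{west}. Uniqueness follows from the comparison principle.

Finally, let $w$ be the solution with density $(f-g)_+$ and zero boundary values. Then $H(v+w)\ge H(u)$, and comparison gives \eqref{stab}.
\end{proof}

\begin{theorem}\label{sharp}
Let $1\le q\le\infty$ and $a\in\mathbb R$. If \eqref{west} holds for all bounded $f\ge0$, then $(q,a)$ satisfies \eqref{range}.
\end{theorem}

\begin{proof}
Suppose that $v$ is smooth and $m$-sh near the closure of a domain $D\subset\Om$, with $v\ge0$ on $\p D$. Then $f=H(v)\mathbf 1_D$ satisfies $U_\Om(f)\ge-v$ on $D$. We use four choices of $v$.

\smallskip
(i) Take a ball $D=B_r\Subset\Om$ and $v=\log(\ep+|z|^2)-\log(\ep+r^2)$. As $\ep\to0$, $|v(0)|$ grows like $\log(1/\ep)$, while $\|f\|_{n/m}^{1/m}\le C(\log(1/\ep))^{1/n}$. So $q>n/m$.

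\smallskip
(ii) In the coordinates centred at a point $c\in\Om_h$ take
$$v=\eta^{-2}\big(h^{-2}|z_1|^2+r^{-2}|z'|^2\big)-1,\qquad D=\{v<0\},$$
where $r=h$ or $r=\sqrt h$. Then $v(c)=-1$ and
$$\|\delta^af\|_q\le Ch^{a-2+2/q}\,r^{2-2m+2(n-1)/q}.$$
Letting $h\to0$, the two choices of $r$ give $a\le2m-2n/q$ and $a\le m+1-(n+1)/q$.

\smallskip
(iii) Let $q=q_*$ and $a=a_*(q_*)=2m-2n/q_*$. In the same coordinates put $\zeta=2z/(\eta h)$, $R=h^{-1/2}$ and $M=\log(1+R^2)$. Take
$$
D=\{|\zeta_1|<1,\ |\zeta'|<R\},\qquad v=\log(1+|\zeta'|^2)+M(|\zeta_1|^2-1).
$$
In the variables $\zeta$ we have $H(v)\le CM(1+|\zeta'|^2)^{1-m}$. Since $(m-1)q_*=n-1$, this gives $\|\delta^af\|_{q_*}\le CM^{1+1/q_*}$. On the other hand $v(c)=-M$, and $1+1/q_*<2\le m$. So \eqref{west} fails as $h\to0$.

\smallskip
(iv) Let $q=\infty$ and $a=m+1$. Take $D=\Om$ and $v=\log\ep-\log(\ep-\rho)$. Then $H(v)\le C|\rho|^{-m-1}$ uniformly in $\ep$, while $\inf v\to-\infty$ as $\ep\to0$.
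\end{proof}

\begin{remark}
The functions in (ii) and (iii) also show that Theorem \ref{small} and Corollary \ref{width} fail for every $q\ge q_*$.
\end{remark}

\end{document}
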